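# String topology and closed geodesics of odd-dimensional orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a compact Riemannian orbifold of odd dimension at least three with finite fundamental group. We show that $X$ has infinitely many geometrically distinct closed geodesics, with no restriction on the metric or on the isotropy groups. We reduce the problem to the recently settled case of manifolds. The reduction shows that a singular point of a simply connected odd-dimensional orbifold forces the mod $p$ Betti numbers of its space of twisted loops to be unbounded.

## 1. Introduction

Closed geodesics are the critical points of the energy on the free loop space $\mathcal LM$ of a closed Riemannian manifold $M$.

Gromoll and Meyer [GM2] proved that there are infinitely many of them when $M$ is simply connected and the Betti numbers of $\mathcal LM$ are unbounded. Over $\mathbb Q$ this happens exactly when $H^*(M;\mathbb Q)$ needs at least two generators, by Vigué-Poirrier and Sullivan [VS]. Over finite fields, Jones and McCleary [JM] used string topology to treat elliptic manifolds, and Duan and Xie [DX] recently treated all $M$ with torsion-free $\pi_2$. Following the case of spheres [OAI], Chen, Deng and Zhang [CDZ] and Wang [Wa] have now proved that every closed manifold of dimension at least two with finite fundamental group has infinitely many closed geodesics.

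For a global quotient $[M/G]$ by a finite group, the loops are described by the space $P_GM$ of pairs $(\gamma,g)$ with $\gamma(0)g=\gamma(1)$. When $M$ is simply connected, Ángel, Backelin and Uribe [ABU] used this space to identify the integral string topology ring of $[M/G]$ with a Hochschild cohomology ring. For such orbifolds the closed geodesic problem is the same as for $M$. It becomes a new problem for the orbifolds that lie outside their description because no manifold covers them. These are called *non-developable*.

Here much less is known. Guruprasad and Haefliger [GH] extended the rational criterion to orbifolds, and Lange [La] settled dimension two. In odd dimensions, Lange and Zwickler [LZ] proved that one closed geodesic exists. Amann, Lange and Radeschi [ALR] proved that an odd-dimensional orbifold all of whose geodesics are closed is covered by a manifold.

Does the torsion in the loop homology of an orbifold detect its singularities? And does it detect them strongly enough to produce infinitely many closed geodesics? In odd dimensions we answer both questions positively.

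We write a simply connected orbifold of dimension $n$ as $[F/K]$, with $F$ a closed manifold and $K=SU(n)$, and we replace $P_GM$ by the analogous space $P_KF$. For odd $n$ and any prime $p$ we show (Theorem 5.2) that

$$\sup_j\ \dim H_j(P_KF;\mathbb F_p)<\infty$$

if and only if $p$ divides the order of no isotropy group and the orbifold has the mod $p$ cohomology of a sphere. Our main theorem (Theorem 5.3) follows:

*Every compact Riemannian orbifold of odd dimension at least three with finite fundamental group has infinitely many geometrically distinct closed geodesics.*

The theorem of [CDZ, Wa] is used only when the universal cover is a manifold. The non-developable case relies on none of the recent preprints. In even dimensions we obtain a structure theorem, but we do not solve the problem.

Sections 2 and 3 show that polynomial growth passes from the free to the based loop space of a finite complex. For torsion-free $\pi_2$ this is due to Duan and Xie [DX, Theorem 1.4]. We need it without that hypothesis and give a complete proof. Section 2 has the same plan as [DX, Section 7], while section 3 uses connective covers in place of their estimates. In section 4 we pass to orbifolds, using the string topology argument of [JM]. Section 5 proves the main theorem; its first step is essentially contained in [ALR], and we give a short direct proof. Section 6 contains applications, and section 7 explains why the method stops in even dimensions. The Appendix contains the Morse theory.

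**Conventions.** Orbifolds are connected, effective and without boundary, and fundamental groups are orbifold fundamental groups. Closed geodesics are non-constant, and they are *geometrically distinct* if their images differ. We fix a prime $p$ and take (co)homology with coefficients in $k=\mathbb F_p$ unless stated otherwise. We put $b_j(Y)=\dim H_j(Y)$ and $\mathcal P_Y(\tau)=\sum_j b_j(Y)\tau^j$. A space has *polynomial growth* if $\sum_{j\le N}b_j$ is bounded by a polynomial in $N$.

## 2. Generators for the cohomology of a based loop space

In this section $Z$ is a finite simply connected CW-complex of dimension $d$, and

$$H=H_*(\Omega Z),\qquad A=H^*(\Omega Z).$$

We use three theorems of Félix, Halperin, Lemaire and Thomas.

* **(F1)** $\operatorname{Ext}^m_H(k,H)\neq0$ for some $m$ [FHLT].
* **(F2)** Either $\Omega Z$ has polynomial growth, or there is $\kappa>1$ with $\sum_{j\le N}b_j(\Omega Z)\ge\kappa^{\sqrt N}$ for all large $N$ [FHT2, Theorem A].
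* **(F3)** If $\Omega Z$ has polynomial growth, then $H$ is a finitely generated module over a central polynomial subalgebra on finitely many generators [FHT1]; see also [JM, Section 4].

We also use standard facts on connected Hopf algebras of finite type [MM]. They are free over their sub-Hopf algebras. The finite-dimensional ones are Frobenius algebras. The commutative ones are tensor products of singly generated algebras (Borel's theorem).

Let $l(N)$ be the number of elements of degree less than $N$ in a minimal set of algebra generators of $A$.

**Proposition 2.1.** *If $l(N)\le\exp(O((\log N)^c))$ for some $c\geq 1$, then $\Omega Z$ has polynomial growth.*

### 2.1. Finite quotients

The Eilenberg–Moore filtration of $A$ is stable under Steenrod operations [Re], and its $s$-th subquotient lies in degrees between $s$ and $s(d-1)$. So a class $x\in A^j$ with $j>0$ belongs to the $j$-th stage, which vanishes above degree $jd$. If $j$ is even or $p=2$, the powers $x^{p^i}$ are obtained from $x$ by Steenrod operations, and hence vanish for $p^i>d$. In every case $x^h=0$, where $h=pd$.

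Let $A_N\subset A$ be the subalgebra generated by the classes of degree less than $N$. It is a sub-Hopf algebra. Its dimension and its top degree $t_N$ satisfy

$$\dim A_N\le h^{l(N)},\qquad t_N\le hN\,l(N).\tag{2.1}$$

The dual $Q_N$ of $A_N$ is a quotient of $H$, and $H\to Q_N$ is bijective in degrees less than $N$. Let $H_{(N)}\subset H$ be the Hopf kernel of this map, so that $Q_N=H\otimes_{H_{(N)}}k$.

**Lemma 2.2.** *The part of $\operatorname{Tor}_j^{H_{(N)}}(k,k)$ of internal degree at most $D$ has dimension at most $(1+h\,l(D+1))^j$.*

*Proof.* In these degrees we may replace $H_{(N)}$ by its image $\Gamma$ in $Q_{D+1}$, a finite-dimensional cocommutative Hopf algebra. Suppose $\Gamma\ne k$, and let $x\neq 0$ be a primitive element of maximal degree. The adjoint action preserves primitives, so $x$ is central. Moreover $x^p=0$, or $x^2=0$ if $p$ and $|x|$ are odd, because this power is again primitive.

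We divide by the sub-Hopf algebra generated by $x$ and repeat. This exhibits $\Gamma$ as an iterated central extension of $s$ singly generated Hopf algebras, with $s\le\log_2\dim\Gamma\le h\,l(D+1)$. Each of them has one-dimensional Tor in every homological degree. The spectral sequences of the extensions bound $\dim\operatorname{Tor}^\Gamma_j(k,k)$ by the number of monomials of degree $j$ in $s$ variables. ∎

### 2.2. A vanishing lemma

Let $s=(m+1)^2$ and $W=W_1\otimes\dots\otimes W_s$, where each $W_i$ is a finite tensor product of truncated polynomial or exterior algebras on generators of positive degree. Let $\nu_i$ span the top degree of $W_i$, which is its socle. Put $\nu=\nu_1\cdots\nu_s$.

**Lemma 2.3.** *Let $C$ be a chain complex of free graded right $W$-modules with $C_j=0$ for $j<0$. Suppose that $H_j(C)\nu_i$ vanishes in internal degrees at most $e$, for all $i$ and all $j\le m$. Then $H_m(C\nu)\to H_m(C)$ is zero in internal degree $e$.*

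*Proof.* Consider the ideals $I_i=\nu_{i+1}\cdots\nu_sW$. They form a chain

$$k\nu=I_0\subset I_1\subset\dots\subset I_s=W.$$

Put $\overline W=\bigotimes_i W_i/(\nu_i)$. Each inclusion $I_{i-1}\subset I_i$ induces zero on $\operatorname{Tor}^W_*(\overline W,-)$. Indeed, by the Künneth formula it suffices to look at the $i$-th factor, where the map is

$$\operatorname{Tor}_*^{W_i}(W_i/(\nu_i),k\nu_i)\longrightarrow \operatorname{Tor}_*^{W_i}(W_i/(\nu_i),W_i)=W_i/(\nu_i),$$

and this is zero.

Let $V$ be a $\overline W$-module. A free $\overline W$-resolution of $V$ gives a natural filtration of $\operatorname{Tor}^W_j(V,-)$ with $j+1$ layers, and each inclusion lowers this filtration. So any $m+1$ consecutive inclusions compose to zero on $\operatorname{Tor}^W_j(V,-)$ for $j\le m$.

By hypothesis, the quotient of $H_b(C)$ by its elements of degree greater than $e$ is a $\overline W$-module for $b\le m$. Passing to this quotient does not change $\operatorname{Tor}^W_*(-,I_i)$ in degree $e$. The spectral sequence

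$$\operatorname{Tor}^W_a(H_b(C),I_i)\Longrightarrow H_{a+b}(C\otimes_WI_i)$$

filters $H_m$ with $m+1$ layers. In degree $e$, any $m+1$ consecutive inclusions lower this filtration. Hence the composite of all $(m+1)^2$ inclusions is zero. ∎

### 2.3. Proof of Proposition 2.1

Regard $A$ as the $H$-bimodule dual to $H$, with $A^j$ in degree $-j$. By (F1) and duality, $\operatorname{Tor}^H_m(k,A)$ is non-zero in some internal degree $e$. Since $A=\bigcup_N A_N$, the map

$$\operatorname{Tor}^H_m(k,A_N)\longrightarrow\operatorname{Tor}^H_m(k,A_{2N})\tag{2.2}$$

is non-zero in degree $e$ for all large $N$.

Put $r=l(2N)-l(N)$, and let $W$ be the Hopf kernel of $Q_{2N}\to Q_N$. Its dual $A_{2N}/\!/A_N$ is minimally generated by $r$ classes with degrees in $[N,2N)$. These are primitive for degree reasons. So $W$ is commutative and needs at least $r$ algebra generators. By Borel's theorem we can write $W=W_1\otimes\dots\otimes W_s$ as in section 2.2, with $\dim W_i\ge2^{\lfloor r/s\rfloor}$ for every $i$.

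The module $A_{2N}$ is free of rank one over $Q_{2N}$ on either side. In particular it is a free right $W$-module. Its submodule $A_N$ consists of the elements killed by the augmentation ideal of $W$, so $A_N=A_{2N}\nu$.

Let $T_\bullet\to k$ be a free resolution by right $H$-modules, and put $C=T_\bullet\otimes_HA_{2N}$. Then (2.2) is the map $H_m(C\nu)\to H_m(C)$. By Lemma 2.3 there are $j\le m$, an index $i$ and a homogeneous $v\in H_j(C)$ such that $v\nu_i$ is non-zero of degree at most $e$. As $\nu_i$ spans the socle, $vW_i$ is free over $W_i$, and it lies in degrees at most $e$.

On the other hand, $H_j(C)$ is $\operatorname{Tor}_j^{H_{(2N)}}(k,k)$ with its degrees lowered by $t_{2N}$. Lemma 2.2 and (2.1) therefore give

$$2^{\lfloor r/s\rfloor}\le\Big(1+h\,l\big(e+1+2hN\,l(2N)\big)\Big)^m .$$

The hypothesis on $l$ now implies $l(2N)-l(N)=O((\log N)^{c^2})$. Summing over dyadic intervals, we get $l(N)=O((\log N)^{c^2+1})$. Since

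$$\sum_{j<N}b_j(\Omega Z)\le\dim Q_N\le h^{l(N)},$$

the second alternative of (F2) is excluded. ∎

## 3. Loops on finite complexes

**Theorem 3.1.** *Let $Z$ be a finite simply connected CW-complex. If $\mathcal LZ$ has polynomial growth, then so does $\Omega Z$.*

The argument is modelled on a familiar bound for finite groups: a subgroup with small index and large abelianization forces many conjugacy classes. The role of the subgroups is played by the $M$-connected covers $Z_M$ of $Z$.

### 3.1. The 2-connected cover

**Lemma 3.2.** *If $\mathcal LZ$ has polynomial growth, then so does $\mathcal LZ_2$.*

*Proof.* The group $\pi=\pi_1(\mathcal LZ)=\pi_2(Z)$ is finitely generated abelian. The space $\mathcal LZ_2$ maps to the universal cover of $\mathcal LZ$ with homotopy fibre $K(\pi,1)$, which has polynomial growth. So it suffices to treat this universal cover. It is reached by finitely many cyclic coverings $Y'\to Y$, each of infinite or prime order.

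The space $Y'$ fibres over $Z$, and its fibre is a connected cover of $\Omega Z$. Deck transformations of a connected cover of a loop space are homotopic to the identity. By the Serre spectral sequence, a generator $g$ of the deck group satisfies $(g-1)^{d+1}=0$ on $H_*(Y')$, where $d=\dim Z$.

* If $g$ has infinite order, the Wang sequence embeds the coinvariants of $H_j(Y')$ in $H_j(Y)$. Hence $b_j(Y')\le(d+1)b_j(Y)$.
* If $g$ has prime order different from $p$, it acts trivially. Hence $b_j(Y')=b_j(Y)$.
* If $g$ has order $p$, the local system $k[\mathbb Z/p]$ is an iterated extension of trivial ones. Hence $b_j(Y')\le p\,b_j(Y)$. ∎

### 3.2. Two estimates

Fix $N\ge2$ and put $\tau=1-1/N$. The letter $q$ will denote quantities bounded by $\exp(C(\log N)^3)$, with $C$ depending only on $Z$ and $p$. Note that

$$0\le a_i\le\exp(O((\log i)^3))\quad\text{implies}\quad\sum_i a_i\tau^i\le q,$$

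as one sees by splitting the sum at $i=N^2$. This applies to the dimensions of the Steenrod algebra. By the May spectral sequence it also applies to the $p$-ranks of the stable homotopy groups of spheres [BS, Theorem 1.3].

**Lemma 3.3.** *Let $Y$ be a connected loop space of finite type, and put $\delta_j=\dim\pi_j(Y)\otimes k$.*

1. *$\log\mathcal P_Y(\tau)\le q\sum_j\delta_j\tau^j$.*
2. *If $Y$ is $(M-1)$-connected and $M\ge2$, then*
$$\sum_{j=M}^{2M-2}\delta_j\tau^j\le q\sum_{j=M}^{2M-2}b_j(Y)\tau^j .$$

*Proof.* (1) The Postnikov tower reduces us to $Y=K(\pi,j)$ with $\pi$ equal to $\mathbb Z$ or $\mathbb Z/p^a$. Its cohomology is generated as an algebra by Steenrod operations on at most two classes, of degrees $j$ and $j+1$. A generator of degree $i$ contributes at most $-\log(1-\tau^i)\le N\tau^i$ to $\log\mathcal P_Y(\tau)$. Summing over the generators gives the claim.

(2) For $j\le2M-2$ the group $\pi_j(Y)$ is stable, so $\pi_j(Y)\otimes k$ embeds in $\pi_j(\Sigma^\infty Y\wedge \mathbb S/p)$. Localized at $p$, the space $Y$ has a cell structure with $b_i(Y)$ cells of dimension $i$. Therefore

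$$\delta_j\le\sum_{i=M}^jb_i(Y)\operatorname{length}\pi_{j-i}(\mathbb S/p).$$

The length of $\pi_i(\mathbb S/p)$ is at most the sum of the $p$-ranks of the stems $i$ and $i-1$. Multiply by $\tau^j$ and sum. ∎

### 3.3. Proof of Theorem 3.1

Put

$$S(M)=\sum_{j<M}\dim\big(\pi_j(\Omega Z)\otimes k\big)\,\tau^j .$$

For $M\ge2$ we estimate $\mathcal P_{\mathcal LZ_M}(\tau)$ from both sides.

The homotopy fibre $\Phi$ of $Z_M\to Z_2$ is a loop space whose homotopy groups are $\pi_j(\Omega Z)$ for $2\le j<M$. The map $\mathcal LZ_M\to\mathcal LZ_2$ has simply connected target and homotopy fibre $\mathcal L\Phi\simeq\Phi\times\Omega\Phi$. By Lemmas 3.2 and 3.3(1),

$$\log\mathcal P_{\mathcal LZ_M}(\tau)\le O(\log N)+q\,S(M).\tag{3.1}$$

For $M\le j\le2M-2$, every class in $H^j(\Omega Z_M)$ is the cohomology suspension of a class of $Z_M$. It therefore extends to $\mathcal LZ_M$, by integration along the circle. Non-zero classes in this range are indecomposable, because $\Omega Z_M$ is $(M-1)$-connected. By Borel's theorem these degrees have a basis whose square-free monomials are linearly independent. All these monomials extend to $\mathcal LZ_M$, so

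$$\log\mathcal P_{\mathcal LZ_M}(\tau)\ge\sum_{j=M}^{2M-2}b_j(\Omega Z_M)\log(1+\tau^j)\ge\frac12\sum_{j=M}^{2M-2}b_j(\Omega Z_M)\tau^j.\tag{3.2}$$

Combining (3.1), (3.2) and Lemma 3.3(2), we obtain

$$1+S(2M-1)\le q\,(1+S(M)).$$

We start from $M=2$ and iterate $\lceil\log_2N\rceil$ times. This gives $S(N+1)\le\exp(O((\log N)^4))$.

Finally, let $Y$ be the $N$-th Postnikov section of $\Omega Z$. Its cohomology has $l(N)$ generators of degree less than $N$. As in (3.2), and by Lemma 3.3(1),

$$\tfrac12\,l(N)\,\tau^N\le\log\mathcal P_Y(\tau)\le q\,S(N+1).$$

Since $\tau^N\ge1/4$, we conclude that $l(N)\le\exp(O((\log N)^4))$. Proposition 2.1 applies. ∎

## 4. String topology for simply connected orbifolds

### 4.1. Twisted loops

Let $X$ be a compact simply connected Riemannian orbifold of dimension $n\ge2$. It is orientable. Let $F$ be the principal bundle with group $K=SU(n)$ associated with its oriented orthonormal frames. Then $F$ is a closed manifold and $X=[F/K]$. The stabilizers of the action are the isotropy groups of $X$.

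The classifying space $B=F\times_KEK$ is simply connected and of finite type. Since $K$ is simply connected, so is $F$. Define

$$P_KF=\{(\gamma,g)\ :\ \gamma\colon[0,1]\to F,\ g\in K,\ \gamma(0)g=\gamma(1)\}.$$

The projections to $g$ and to $\gamma(0)$ give fibrations

$$\mathcal LF\to P_KF\to K,\qquad \Omega B\to P_KF\to F.\tag{4.1}$$

In the second one, the fibre is the homotopy fibre of an orbit map $K\to F$. We identify it with $\Omega B$ by means of the fibre sequence

$$\Omega F\to\Omega B\to K\to F\to B.\tag{4.2}$$

The following form of the Gromoll–Meyer theorem is proved in the Appendix.

**Proposition 4.1.** *If $X$ has finitely many geometrically distinct closed geodesics, then the numbers $b_j(P_KF)$ are bounded, for every prime $p$.*

### 4.2. Comparison with based loops

**Theorem 4.2.** *The numbers $b_j(P_KF)$ are bounded if and only if the numbers $b_j(\Omega B)$ are bounded.*

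*Proof.* The "if" part follows from the second fibration in (4.1).

Conversely, suppose that the $b_j(P_KF)$ are bounded. The inclusion $\mathcal LF\to P_KF$ is, up to homotopy, pulled back from the path fibration of $K$. The fibre $\Omega K$ has polynomial growth, so $\mathcal LF$ has polynomial growth. By Theorem 3.1 so does $\Omega F$. By (F3), the algebra $H_*(\Omega F)$ is a finitely generated module over a central polynomial subalgebra $k[x_1,\dots,x_s]$.

Put $f=\dim F$. The inclusion $\mathcal LF\subset P_KF$ is a map of fibrations over $F$, so intersection with a fibre gives a commutative square

$$\begin{array}{ccc}
H_{*+f}(\mathcal LF)&\longrightarrow&H_{*+f}(P_KF)\\
\downarrow&&\downarrow\\
H_*(\Omega F)&\longrightarrow&H_*(\Omega B).
\end{array}$$

The left arrow is a ring homomorphism for the Chas–Sullivan product, and its image contains $x^{p^f}$ for every central $x$ [JM, Lemma 2.3]. So the image contains

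$$R=k[x_1^{p^f},\dots,x_s^{p^f}].$$

Let $\overline R$ be the image of $R$ in the Pontryagin ring $H_*(\Omega B)$. The square shows that $\dim\overline R_j\le b_{j+f}(P_KF)$, so these dimensions are bounded.

The Serre spectral sequence of the principal fibration $\Omega F\to\Omega B\to K$ is a spectral sequence of $R$-modules. Its second page $H_*(K)\otimes H_*(\Omega F)$ is finitely generated over the Noetherian ring $R$. Hence $H_*(\Omega B)$ is a finitely generated $\overline R$-module, and its Betti numbers are bounded. ∎

## 5. Closed geodesics on odd-dimensional orbifolds

**Proposition 5.1** (compare [ALR])**.** *Let $X=[F/K]$ be a simply connected orbifold of odd dimension $n\ge3$, where a special unitary group $K$ acts with finite stabilizers on a closed manifold $F$. Put $B=F\times_KEK$, and suppose that the numbers $b_j(\Omega B)$ are bounded. Then no stabilizer has order divisible by $p$, and $H^*(B)\cong H^*(S^n)$.*

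*Proof.* The rational Betti numbers of $\Omega B$ are also bounded, so the minimal model of $B$ has at most one generator of odd degree. The algebra $H^*(B;\mathbb Q)$ is finite-dimensional with top degree $n$. By [VS], a finite-dimensional cohomology algebra that needs two generators has a minimal model with at least two odd generators. So $H^*(B;\mathbb Q)$ has a single generator. As $n$ is odd, $B$ is rationally $S^n$.

The universal coefficient theorem now gives

$$\mathcal P_{\Omega B}(\tau)=\frac1{1-\tau^{n-1}}+(1+\tau)\,\mathcal T(\tau),\tag{5.1}$$

where $\mathcal T$ counts the cyclic $p$-torsion summands of the integral homology. The coefficients of $\mathcal T$ are bounded, so $(1-\tau)\mathcal T(-\tau)$ stays bounded as $\tau\uparrow1$. Since $n-1$ is even, $\mathcal P_{\Omega B}(-\tau)$ tends to infinity.

Suppose that $H^*(\Omega B)$ has a non-zero class of odd degree. By Borel's theorem it then has a tensor factor generated by one class of some odd degree $a$. Hence

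$$\mathcal P_{\Omega B}(\tau)=(1+\tau^a)\,\mathcal P'(\tau),$$

where $\mathcal P'$ has non-negative, and therefore bounded, coefficients. This makes $\mathcal P_{\Omega B}(-\tau)$ bounded as $\tau\uparrow1$, a contradiction. It follows that $H^*(\Omega B;\mathbb Z_{(p)})$ is free and concentrated in even degrees, and that $\mathcal T=0$.

Now suppose that a subgroup $\mathbb Z/p\subset K$ fixes a point of $F$. This gives a map $\varphi\colon B\mathbb Z/p\to B$. Its composite with $B\to BK$ classifies a sum of characters, of which $s\ge1$ are non-trivial. The $s$-th Chern class of this sum is non-zero. So $\varphi^*$ is non-zero on $H^{2s}(B;\mathbb Z_{(p)})$.

Let $Y$ be the homotopy fibre of $\varphi$. There is a fibration $\Omega B\to Y\to B\mathbb Z/p$. Its monodromy is trivial, because it is pulled back from the simply connected space $B$. The second page of its spectral sequence,

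$$H^*(B\mathbb Z/p;\mathbb Z_{(p)})\otimes H^*(\Omega B;\mathbb Z_{(p)}),$$

lies in even degrees, so the spectral sequence collapses. Thus $H^*(B\mathbb Z/p;\mathbb Z_{(p)})$ injects into $H^*(Y;\mathbb Z_{(p)})$. But in positive degrees the image of $\varphi^*$ pulls back to zero on $Y$. This contradiction proves the first assertion.

Consequently $H^*(B)$ is the cohomology of the underlying space of $X$, and it vanishes above degree $n$. By (5.1) with $\mathcal T=0$, the localization of $B$ at $p$ is $(n-1)$-connected with $n$-th homology $\mathbb Z_{(p)}$. This proves the second assertion. ∎

**Theorem 5.2.** *Let $X$ be a compact simply connected orbifold of odd dimension $n\ge3$, presented as in section 4.1. The mod $p$ Betti numbers of $P_KF$ are bounded if and only if no isotropy group has order divisible by $p$ and $H^*(B;\mathbb F_p)\cong H^*(S^n;\mathbb F_p)$.*

*Proof.* One direction is Theorem 4.2 together with Proposition 5.1. For the other, $\Omega B$ has the Betti numbers of $\Omega S^n$, and Theorem 4.2 applies again. ∎

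**Theorem 5.3.** *Let $X$ be a compact Riemannian orbifold of odd dimension $n\ge3$ with finite fundamental group. Then $X$ has infinitely many geometrically distinct closed geodesics.*

*Proof.* Suppose not. The universal cover $\widetilde X\to X$ is finite, so $\widetilde X$ is compact and also has finitely many closed geodesics. By Proposition 4.1 and Theorem 5.2, no prime divides the order of an isotropy group of $\widetilde X$. Hence $\widetilde X$ is a manifold, and in fact a homotopy sphere. This is already a contradiction if $X$ is non-developable.

In general it contradicts [CDZ, Theorem A], which states that every Riemannian metric on a closed connected manifold of dimension at least two with finite fundamental group has infinitely many geometrically distinct closed geodesics. ∎

## 6. Applications

### 6.1. Positive Ricci curvature

A compact orbifold of positive Ricci curvature has finite fundamental group, by Myers' theorem. So an orbifold of odd dimension at least three that admits such a metric has infinitely many closed geodesics for every metric.

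### 6.2. A rational sphere with one-dimensional singular set

Let $SU(2)$ act on $SU(3)$ from the left through its standard representation, and from the right through its three-dimensional one. The quotient $X$ is one of the biquotients studied in [Ye].

An element with eigenvalues $z^{\pm1}$ has a fixed point exactly when $\{z,z^{-1},1\}=\{z^2,z^{-2},1\}$, that is, when $z^3=1$. So $X$ is a simply connected $5$-orbifold whose singular set is one-dimensional, with isotropy $\mathbb Z/3$. An orbit map induces multiplication by $\pm(1-4)$ on $\pi_3$, so $X$ is rationally $S^5$.

The criterion of [GH] does not apply to $X$. No manifold covers it, and its singular set is too small to contain infinitely many closed geodesics. Nevertheless Theorem 5.2 with $p=3$ produces infinitely many for every metric.

### 6.3. Even-dimensional orbifolds with a class of degree two

**Theorem 6.1.** *Let $X$ be a compact simply connected Riemannian orbifold of even dimension $n$ with $H^2(X;\mathbb Q)\ne0$. If $X$ has finitely many geometrically distinct closed geodesics, then $X$ is the quotient of a smooth homotopy $(n+1)$-sphere by an almost free circle action.*

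*Proof.* Choose a surjection $\pi_2(B)\to\mathbb Z$. It is a class in $H^2_K(F;\mathbb Z)$, hence the Euler class of a $K$-equivariant principal circle bundle $F'\to F$. The orbifold $X'=[F'/K]$ is simply connected of dimension $n+1$, and $X=[X'/S^1]$.

The classifying space $B'$ of $X'$ satisfies $\Omega B\simeq\Omega B'\times S^1$. By Proposition 4.1 and Theorem 4.2, the Betti numbers of $\Omega B'$ are bounded at every prime. By Proposition 5.1, $X'$ is a manifold and a homotopy sphere. ∎

In particular, a compact simply connected symplectic orbifold with a non-cyclic isotropy group has infinitely many closed geodesics for every Riemannian metric.

## 7. Failure of the homological criterion in even dimensions

Let $X=[S^{2m+1}/S^1]$ be a weighted projective space. Then $\Omega B\simeq S^1\times\Omega S^{2m+1}$, whatever the weights are. By Theorem 4.2 the Betti numbers of $P_KF$ are bounded at every prime, although the isotropy groups can have any order. So Theorem 5.2 has no even-dimensional analogue, and Morse inequalities alone cannot settle these orbifolds.

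For manifolds, [CDZ] gets past this point by using that no closed geodesic coincides with its own reverse. In an orbifold this can fail, since a geodesic may turn back at a point whose isotropy has even order. We leave the general even-dimensional case open.

## 8. Appendix

Here we prove Proposition 4.1. The argument is that of Gromoll and Meyer [GM2], adapted to twisted loops as in [GT, GH].

### 8.1. Critical manifolds

The Levi-Civita connection defines horizontal curves in $F$. Let $\Lambda\subset P_KF$ consist of the pairs $(\gamma,g)$ with $\gamma$ horizontal of class $H^1$. Every $H^1$ path is uniquely the product of a horizontal path and a path in $K$ starting at the identity. Hence $\Lambda\simeq P_KF$.

The space $\Lambda$ is a Hilbert manifold, and $[\Lambda/K]$ is the Hilbert orbifold of loops of $X$. The energy $E$ satisfies the Palais–Smale condition [GH]. For small $\varepsilon$ the set $\{E<\varepsilon\}$ retracts to the compact manifold of pairs with $\gamma$ constant, so it contributes homology in finitely many degrees only.

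Closed geodesics with the same image agree up to reparametrization and reversal. So under our hypothesis there are finitely many horizontal unit-speed geodesics $c\colon\mathbb R\to F$ with the following property. Up to the action of $K$ and translation of time, every critical point of positive energy has the form $(t\mapsto c(Tt),\,g)$, where $T>0$ and $\pi=(g,T)$ belongs to

$$\Pi=\{(g,T)\in K\times\mathbb R\ :\ c(t+T)=c(t)g\ \text{ for all }t\}.$$

Fix one such $c$. It suffices to bound, independently of $j$ for large $j$, the total local homology in degree $j$ of the critical manifolds coming from $c$.

The group $\Pi$ is discrete. Its projection to $\mathbb R$ has finite kernel and image $\ell\mathbb Z$ for some $\ell>0$. So $\Pi$ has a central element $z$ with positive translation length $T_z$, and $\Pi/\langle z\rangle$ is finite. The group $\Pi$ acts linearly on the space of normal Jacobi fields along $c$. After replacing $z$ by a power, we may assume that no root of unity other than $1$ is an eigenvalue of $z$. Then

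$$\text{a Jacobi field fixed by a non-zero power of }z\text{ is fixed by }z.\tag{8.1}$$

Exponentiating the horizontal normal vectors along $c$ gives a tube $U\cong\mathbb R\times D^{n-1}$, with a local isometry to $X$ and an isometric action of $\Pi$. Loops near the critical point given by $\pi=(g,T)$ are represented by curves $\sigma=(\sigma_1,\sigma_2)\colon\mathbb R\to U$ with $\sigma(t+1)=\pi\sigma(t)$. Let $\mathcal S_\pi$ be the slice on which $\sigma_1(t)-Tt$ has mean zero. The core curve is an isolated critical point of $E$ on $\mathcal S_\pi$.

The critical manifold in $\Lambda$ is $(K\times\mathbb R)/C_\pi$, where $C_\pi$ is the centralizer of $\pi$ in $\Pi$. Its local pair fibres over it, with fibre the local pair of $E$ on $\mathcal S_\pi$. Since $z\in C_\pi$, only finitely many manifolds occur as bases. So it is enough to bound the size of the local homology on the slices and to locate its degrees.

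### 8.2. The size of the local homology

We use the following result of [GM1]. Suppose that the gradient is tangent to a closed submanifold through an isolated critical point, and that the tangent space of the submanifold contains the kernel of the Hessian. Then restriction to the submanifold changes the local homology only by a shift of degree.

Consider the isometry

$$\sigma\longmapsto z^{-1}\sigma(\,\cdot+T_z/T)$$

of $\mathcal S_\pi$. It preserves $E$, so the gradient is tangent to its fixed set. The kernel of the Hessian consists of the normal Jacobi fields fixed by $\pi$. Some positive power of $\pi$ is a positive power of $z$. By (8.1), the kernel is therefore tangent to the fixed set.

The fixed set consists of the curves in the slice that are equivariant for $\langle\pi,z\rangle$. After rescaling time, and up to a positive factor in $E$, this variational problem depends only on the subgroup $\langle\pi,z\rangle$ of $\Pi$. Finitely many subgroups contain $z$. Hence the total dimension of the local homology is bounded independently of $\pi$.

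### 8.3. The degrees of the local homology

Let $\iota(T)$ be the index of $c|_{[0,T]}$ with fixed end points. The index on $\mathcal S_\pi$ lies between $\iota(T)$ and $\iota(T)+n$, and the nullity is at most $2n$. So the critical manifold contributes only in degrees between $\iota(T)$ and $\iota(T)+w$, where $w=3n+\dim K+1$.

If $c$ has no conjugate points, then $\iota=0$, and $c$ contributes nothing above degree $w$. Otherwise, by periodicity, there is $T_0$ such that every segment of $c$ of length $T_0$ has positive index. Then $\iota(T+T_0)\ge\iota(T)+1$. So at most $(w+1)T_0/\ell+1$ values of $T$ contribute to any given degree, and each of them comes from a bounded number of elements of $\Pi$.

The Morse inequalities now bound $b_j(\Lambda)$ for $j$ large. The remaining Betti numbers are finite by (4.1). ∎
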